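\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[A short proof of half-plane rigidity]
{A short proof of half-plane rigidity for overdetermined elliptic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:[0,+\infty)\to\R$ be locally Lipschitz and let $\Omega$ be a planar
$C^{1,\alpha}$ domain with connected, unbounded boundary. By a theorem of
Ros, Ruiz and Sicbaldi, the problem
\[
\Delta u+f(u)=0 \ \text{ in }\Omega,\qquad
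u=0,\quad \partial_\nu u=1 \ \text{ on }\partial\Omega
\]
has a bounded positive solution only if $\Omega$ is a half-plane. We give a
short proof of this theorem. It needs no estimate of the curvature of
$\partial\Omega$, no classification of the harmonic case, no convergence of
domains and no variational construction.
\end{abstract}

\maketitle

\section{Introduction}

For a locally Lipschitz function $f$, one would like to know which domains
$\Omega\subset\R^n$ carry a bounded solution of
\begin{equation}\label{pb}
\left\{\begin{array}{ll}
\Delta u+f(u)=0 & \text{in }\Omega,\\
u>0 & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega,\\
\partial_\nu u=1 & \text{on }\partial\Omega,
\end{array}\right.
\end{equation}
where $\nu$ is the inward unit normal. J. Serrin \cite{Serrin} showed that a
bounded domain of this kind is a ball. For the general case, H. Berestycki,
L. Caffarelli and L. Nirenberg \cite{BCN1} suggested the following answer.

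\medskip
{\bf Conjecture BCN.} Among domains with connected complement, only balls,
half-spaces, cylinders $B^k\times\R^{n-k}$ and their complements carry a
bounded solution of \eqref{pb}.
\medskip

The conjecture fails for $n\ge3$ (see \cite{Sic,DPW}), and for planar exterior
domains (see \cite{RRS2}). For planar domains with unbounded boundary it is
true. A. Farina and E. Valdinoci \cite{FV} treated monotone solutions with
bounded gradient. A. Ros and P. Sicbaldi \cite{RS} treated nonlinearities with
$f(t)\ge\lambda t$, $\lambda>0$, as well as solutions with bounded gradient in
subdomains of a half-plane. K. Wang and J. Wei \cite{WW} dealt with epigraphs
for $f$ of Allen--Cahn type. The complete result is due to A. Ros, D. Ruiz and
P. Sicbaldi.

\begin{theorem}[\cite{RRS}]\label{main}
Let $f:[0,+\infty)\to\R$ be locally Lipschitz, and let $\Omega\subset\R^2$ be
a $C^{1,\alpha}$ domain with $\partial\Omega$ connected and unbounded. If
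\eqref{pb} has a bounded solution $u$, then $\Omega$ is a half-plane and $u$
is parallel, i.e., a function of one variable.
\end{theorem}

The proof in \cite{RRS} rests on a bound for the curvature of
$\partial\Omega$. That bound comes from a blow-up of the domain and from
M. Traizet's classification of the case $f=0$ \cite{Tra}, which uses the
theory of minimal surfaces. It allows one to translate $\Omega$ to infinity
and to find a parallel solution in the limit. This solution is then
approximated by energy minimizers in large balls, which are slid under the
graph of $u$. The later work \cite{LS} on capillary graphs also passes through
a curvature bound and solutions in large balls.

The purpose of this paper is to prove Theorem \ref{main} without these tools.
The main observation is that the boundary never has to pass to the limit. We
work at boundary points that are vertices of a fixed cone contained in
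$\Omega$. Such points are found by maximizing $y-|x-x_0|$ over the complement
of $\Omega$. We apply the tilted moving plane method to $u$ itself, on both
sides of the axis of the cone. The method can only stop because of a contact
on that axis, and interior estimates in the cone suffice to exclude such a
contact. In addition, an explicit subsolution takes the place of the
minimizers.

Several ideas come from earlier work. From \cite{RRS} we keep the general
plan: distinguish cases by limit directions, use tilted lines and a Liouville
argument, and finish by sliding balls. The moving plane method is due to
A. D. Alexandrov \cite{Alex} and to Serrin \cite{Serrin}. Its tilted version
appears in \cite{KKS} for surfaces, in \cite{BCN2,DS,FS} for equations in a
half-plane, and in \cite{RS} for problem \eqref{pb}. The Liouville argument
goes back to \cite{BCN2,GG}; we write it in terms of the angle of $\nabla u$,
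as in \cite{Far,HN,GXX}. The proof of the gradient bound is that of
\cite{RSW}. Radial subsolutions built from one-dimensional profiles, and their
use in sliding arguments, are classical (see \cite{AW,CS}). Everything we need
is proved below, apart from standard linear elliptic theory and plane topology.

The argument is arranged as follows. Section \ref{s:tools} collects the
preliminary tools. Section \ref{s:liouville} gives an integral estimate in
regions where $\nabla u$ omits a direction, and Section \ref{s:tilt}, the
core of the paper, produces large regions of this kind. These two sections
prove the theorem unless the complement of $\Omega$ lies in a sector of angle
less than $\pi$. For that case, Section \ref{s:limit} finds large balls where
$u$ is close to the right constant, and Section \ref{s:slide} slides a
subsolution from those balls to a tangent half-plane. The cases are put
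together in Section \ref{s:proof}.

\section{Preliminary tools}\label{s:tools}

\subsection{Notation and classical facts}
From now on $f$, $\Omega$ and $u\in C^2(\Omega)\cap C^1(\overline\Omega)$ are
as in Theorem \ref{main}. We write $z=(x,y)$ and
\[
\Gamma=\partial\Omega,\qquad K=\R^2\setminus\Omega,\qquad
F(t)=\int_0^t f(s)\,ds .
\]
We extend $u$ by $0$ to $K$; its derivatives on $\Gamma$ are taken from
$\Omega$, so that $\nabla u=\nu$ there. Let $M$ and $\Lambda$ be the maximum
of $|f|$ and the Lipschitz constant of $f$ on $[0,\sup u]$. The letter $C$
denotes constants that depend only on $M$ and $\sup u$.

The curve $\Gamma$ is a properly embedded line, and $K$ is connected and
unbounded. A \emph{crosscut} is a simple polygonal arc with two distinct
endpoints on $\Gamma$ and all its other points in $\Omega$. By the Jordan
curve theorem, it divides $\Omega$ into two components, one on each side.
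Exactly one of them is bounded, namely the one enclosed by the crosscut and
the arc of $\Gamma$ between its endpoints.

For $q\in\Gamma$, let $\Omega_r(q)$ be the component of $\Omega\cap B_r(q)$
that has $q$ on its boundary. It coincides with $\Omega$ near each point of
$\overline{\Omega_r(q)}\cap B_r(q)$, and it increases to $\Omega$ as
$r\to+\infty$.

We use the maximum principle in the following form. Let $w\ge0$ be a $C^2$
function in a domain $E$, with $|\Delta w|\le c\,w$ for some constant $c$.
Then $w\equiv0$ in each of these situations:
\begin{enumerate}
\item[(a)] $w$ vanishes at a point of $E$;
\item[(b)] $w$ and $\nabla w$ vanish at a point of $\partial E$ near which
$\partial E$ is $C^2$ and $w$ is $C^1$ up to the boundary;
\item[(c)] $w$, $\nabla w$ and $D^2w$ vanish at a point of $\partial E$ near
which $E$ is a right-angled corner bounded by two $C^2$ arcs and $w$ is $C^2$
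up to the boundary.
\end{enumerate}
These are the strong maximum principle, Hopf's lemma and Serrin's corner lemma
(see \cite[Chapter 3]{GT} and \cite[Lemma S]{GNN}). Statement (a) also holds
for $C^1$ weak solutions \cite[Theorem 8.19]{GT}.

\subsection{The $P$-function and $C^2$ regularity}
Set
\[
P=|\nabla u|^2+2F(u),
\]
so that $P=1$ on $\Gamma$. Where $\nabla u\neq0$, write locally
$\nabla u=|\nabla u|(\cos\theta,\sin\theta)$. Then
$|\nabla u|^2\nabla\theta=u_x\nabla u_y-u_y\nabla u_x$, while
\[
\tfrac12\nabla P=D^2u\,\nabla u-\Delta u\,\nabla u
=(u_yu_{xy}-u_xu_{yy},\ u_xu_{xy}-u_yu_{xx}).
\]
With $\nabla^\perp=(-\partial_y,\partial_x)$, this reads
\begin{equation}\label{CR}
\nabla P=2|\nabla u|^2\,\nabla^\perp\theta .
\end{equation}

\begin{lemma}\label{reg}
The function $u$ belongs to $C^2(\overline\Omega)$, and $\Gamma$ is of class
$C^2$.
\end{lemma}

\begin{proof}
We use \cite[Corollary 8.36]{GT}: if $a$ is $C^{0,\alpha}$ and bounded below
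by a positive constant, and $g$ is bounded, then a $W^{1,2}$ solution of
$\operatorname{div}(a\nabla w)=g$ that vanishes on a $C^{1,\alpha}$ portion of
the boundary is $C^{1,\alpha}$ up to that portion. In particular $\nabla u$ is
locally $C^{0,\alpha}$ up to $\Gamma$.

Near a point of $\Gamma$ we have $|\nabla u|\ge1/2$, and \eqref{CR} gives
$\operatorname{div}(|\nabla u|^{-2}\nabla P)=0$ weakly. Test this equation
with $\zeta^2(P-1-\eta)^+$ and $\zeta^2(1-P-\eta)^+$, where $\zeta$ is a
cutoff and $\eta>0$; both functions have compact support in $\Omega$. Letting
$\eta\to0$, we see that $P-1$ is locally $W^{1,2}$ up to $\Gamma$, with zero
trace. Hence $P$ is $C^{1,\alpha}$ up to $\Gamma$. Since $\nabla u\ne0$, the
relations
\[
D^2u\,\nabla u=\tfrac12\nabla P-f(u)\nabla u,\qquad
\operatorname{tr}D^2u=-f(u)
\]
determine the symmetric matrix $D^2u$ and show that it is continuous up to
$\Gamma$. Finally, $\nu=\nabla u$ is $C^1$ along $\Gamma$.
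\end{proof}

\subsection{Linear growth at the boundary}

\begin{lemma}\label{growth}
We have $|\nabla u|\le C$ in $\Omega$. Moreover, there is $c_0>0$ such that
\begin{equation}\label{nondeg}
\sup_{\Omega_r(q)}u\ge c_0r\qquad\text{for all }q\in\Gamma,\ 0<r\le c_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $z\in\Omega$, let $p$ be a nearest point of $\Gamma$, and put $d=|z-p|$.
By the interior gradient estimate we may assume $d\le1$. Let $g$ be the
harmonic function in $B_d(z)$ with the boundary values of $u$, so that
$|u-g|\le\frac M4(d^2-|\cdot-z|^2)$. By Harnack's inequality,
\[
u(p+s\nu(p))\ge\frac{s}{2d}\,g(z)-\frac{Md}{2}\,s,\qquad 0<s<d .
\]
Since $\partial_\nu u(p)=1$, we get $g(z)\le Cd$. Harnack's inequality now
gives $u\le Cd$ in $B_{d/2}(z)$, and hence $|\nabla u(z)|\le C$.

For \eqref{nondeg}, take $\zeta\in C_c^2(B_r(q))$ with $0\le\zeta\le1$,
$\zeta=1$ in $B_{r/2}(q)$ and $|\Delta\zeta|\le Cr^{-2}$. The boundary of
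$G=\Omega_r(q)$ contains an arc of $\Gamma\cap B_{r/2}(q)$ of length at least
$r$. By Green's formula,
\[
r\le\int_{\Gamma\cap\partial G}\zeta=\int_G(u\,\Delta\zeta-\zeta\,\Delta u)
\le C\sup_Gu+\pi Mr^2 ,
\]
and \eqref{nondeg} follows for small $r$.
\end{proof}

\subsection{The moving plane method with a wall}
Given a unit vector $e$ and $\lambda\in\R$, consider the following property of
a point $z\in\overline\Omega$ with $z\cdot e<\lambda$:
\begin{equation}\label{refl}
\partial_eu(z)>0\qquad\text{and}\qquad
u(z)<u(z+\tau e)\ \text{ for }0<\tau<2(\lambda-z\cdot e).
\end{equation}
The next lemma says that it propagates from a ``wall'' $J$ to a bounded cap.
For $J=\emptyset$ this is the usual reflection of bounded caps.

\begin{lemma}\label{wall}
Let $J\subset\overline\Omega$ be compact, possibly empty, and let $D$ be a
bounded component of $\{z\in\Omega\setminus J:\ z\cdot e<\lambda\}$. If
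\eqref{refl} holds at all $z\in J$ with $z\cdot e<\lambda$, then it holds at
all $z\in D$.
\end{lemma}

\begin{proof}
We may take $e=(0,1)$. Write $z^t=(x,2t-y)$. For $z\in\overline D$ and
$y\le t<\lambda$, call the pair $(z,t)$ \emph{good} if either $y<t$ and
$u(z)<u(z^t)$, or $y=t$ and $u_y(z)>0$. It suffices to show that all pairs are
good. Being good is an open condition. Indeed, near a point where $u_y>0$,
upward segments that start in $\overline\Omega$ remain in $\overline\Omega$
(because $\nabla u=\nu$ on $\Gamma$), and $u$ increases along them.

Suppose that some pair is not good. By compactness there is such a pair
$(z_0,t)$, $z_0=(x_0,y_0)$, with least $t$. Then $z_0\notin J$, so $D$
coincides with $\Omega$ near $z_0$. In $D_t=D\cap\{y<t\}$ we have
\[
u_y>0,\qquad w(z):=u(z^t)-u(z)\ge0 .
\]
Thus the reflection of $D_t$ lies in $\Omega$, and $|\Delta w|\le\Lambda w$ in
$D_t$. The point $z_0$ lies in $\overline{D_t}$; otherwise we would have
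$z_0\in\Gamma$, $y_0=t$ and $\nu(z_0)=e$, and the pair would be good. It
follows that $w(z_0)=0$. If $y_0=t$, it also follows that $u_y(z_0)=0$, and
then $\nabla w(z_0)=0$. There are four possibilities.
\begin{itemize}
\item If $y_0<t$ and $z_0\in\Omega$, then (a) applies.
\item If $y_0=t$ and $z_0\in\Omega$, then (b) applies.
\item If $y_0<t$ and $z_0\in\Gamma$, then $z_0^t\in\Gamma$. Since $w\ge0$, we
have $\nabla w(z_0)=\mu\,\nu(z_0)$ with $\mu\ge0$. Then
$1=|\nabla u(z_0^t)|=1+\mu$, so (b) applies.
\item If $y_0=t$ and $z_0\in\Gamma$, then $\Gamma$ has a vertical tangent at
$z_0$. Differentiating $|\nabla u|^2=1$ along $\Gamma$ gives $u_{xy}(z_0)=0$.
Hence $D^2w(z_0)=0$, and (c) applies.
\end{itemize}
In all cases $w\equiv0$ in a component $E$ of $D_t$.

The pairs $(z,t)$ with $z\in J$ are good, and this is an open condition, so
$\overline E\cap J=\emptyset$. Therefore
$\partial E\subset\Gamma\cup\{y=t\}$. Let $X$ be the union of $\overline E$
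and its reflection. It is compact, and $u(z)=u(z^t)$ on $X$. Every point of
$\overline E\cap\Omega$ is interior to $X$, and by symmetry so is every point
of $X\cap\{u>0\}$. Thus $X\cap\Omega$ is open and closed in $\Omega$. This
gives $\Omega\subset X$, which is absurd.
\end{proof}

\section{The case when $\nabla u$ omits a direction}\label{s:liouville}

We say that $\nabla u$ \emph{omits a direction} in a set if its image there is
disjoint from some closed half-line starting at the origin. In particular, $u$
has no critical points in that set. We prove here a local Liouville estimate.

\begin{proposition}\label{liouville}
Let $q\in\Gamma$ and $R\ge2$. If $\nabla u$ omits a direction in
$\Omega_{R^2}(q)$, then
\begin{equation}\label{energy}
\int_{\Omega_R(q)}|\nabla P|^2\le\frac{C}{\log R}.
\end{equation}
If the hypothesis holds for one $q$ and every $R$, with a direction that may
depend on $R$, then $\Omega$ is a half-plane and $u$ is parallel.
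\end{proposition}

\begin{proof}
In $G=\Omega_{R^2}(q)$ the angle $\theta$ has a branch with
$|\theta|\le2\pi$, which is $C^1$ up to $\Gamma\cap B_{R^2}(q)$ by Lemma
\ref{reg}. Take a logarithmic cutoff $\zeta\in C_c^1(B_{R^2}(q))$, with
$\zeta=1$ in $B_R(q)$ and $\int|\nabla\zeta|^2\le C/\log R$. Since $P$ is
constant on $\Gamma$, Stokes' theorem and \eqref{CR} give
\[
0=\int_G\nabla(\zeta^2\theta)\cdot\nabla^\perp P
=-2\int_G|\nabla u|^2\,\nabla(\zeta^2\theta)\cdot\nabla\theta .
\]
By the Cauchy--Schwarz inequality and Lemma \ref{growth},
\[
\int_G\zeta^2|\nabla u|^2|\nabla\theta|^2
\le4\int_G\theta^2|\nabla u|^2|\nabla\zeta|^2\le\frac C{\log R}.
\]
As $|\nabla P|^2\le C|\nabla u|^2|\nabla\theta|^2$, this proves
\eqref{energy}.

Under the last assumption we get $\nabla u\neq0$ and $\nabla P=0$ in all of
$\Omega$. By \eqref{CR}, the direction of $\nabla u$ is constant. Then $\nu$
is constant, $\Gamma$ is a straight line, and $u$ is parallel.
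\end{proof}

\section{Tilted lines at the vertex of a cone}\label{s:tilt}

For $R>0$ and $0<\eps<\pi/4$, set
\[
\cC=\{y>|x|\},\qquad e_\pm=(\pm\sin\eps,\cos\eps),\qquad
S^\pm(R,\eps)=\{\pm x>0,\ y>R-|x|\tan\eps\}.
\]

\begin{definition}
A point $q\in\Gamma$ is \emph{$(R,\eps)$-admissible} if $q+\cC\subset\Omega$
and $K$ meets both $q+S^+(R,\eps)$ and $q+S^-(R,\eps)$.
\end{definition}

The following is the key step of the paper. Note that $\eps_R$ does not depend
on $q$.

\begin{proposition}\label{tilt}
For every $R>0$ there is $\eps_R\in(0,\pi/4)$ with the following property. If
$0<\eps\le\eps_R$ and $q$ is $(R,\eps)$-admissible, then
\[
\max\{\partial_{e_+}u,\ \partial_{e_-}u\}>0\qquad\text{in }\Omega_{R/2}(q).
\]
In particular $\nabla u$ omits the downward direction in $\Omega_{R/2}(q)$.
\end{proposition}

\begin{proof}
In Steps 1 and 2, $\eps\in(0,\pi/4)$ is arbitrary and the admissible point $q$
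is placed at the origin.

\step{Step 1: the first contact on the axis.}
For $0\le s\le t$, the reflection of $(0,s)$ about the line through $(0,t)$
orthogonal to $e_\pm$ is $(0,s)+2(t-s)\cos\eps\;e_\pm$. The segment joining
these two points lies in $\cC\cup\{0\}$. Let
\[
\Phi_\pm(s,t)=\int_0^1\partial_{e_\pm}u
\big((0,s)+2\tau(t-s)\cos\eps\;e_\pm\big)\,d\tau
\]
be the mean slope of $u$ along it. The functions $\Phi_\pm$ are continuous.
Since $\cC\subset\Omega$, we have $\nu(0)\cdot\xi\geq0$ for $\xi\in\cC$, and
the inequality is strict because $\cC$ is open. In particular
$\Phi_\pm(0,0)>0$. Let $h\in(0,R]$ be the largest number such that
\begin{equation}\label{axis}
\Phi_+(s,t)>0\ \text{ and }\ \Phi_-(s,t)>0\qquad\text{for }0\le s\le t<h .
\end{equation}
If $h<R$, then $\Phi_+$ or $\Phi_-$ vanishes at $(s,h)$ for some $s\in[0,h]$.

\step{Step 2: reflection on both sides of the axis.}
Let $J=\{0\}\times[0,h]$ and $\lambda=h\cos\eps$, and let $\sigma_\pm$ be the
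reflection about the line $\{z\cdot e_\pm=\lambda\}$, which passes through
$(0,h)$. Denote by $D^\pm$ the component of
$\{z\in\Omega\setminus J:\ z\cdot e_\pm<\lambda\}$ that contains the triangle
$\{0<\pm x<y,\ z\cdot e_\pm<\lambda\}$.

We claim that $D^\pm$ is bounded. The connected set $K$ meets the sector
$S^\pm(h,\eps)\supset S^\pm(R,\eps)$ and contains the origin, so it meets the
boundary of that sector. The vertical side lies in $\Omega$; hence $K$ meets
the tilted side. Let $z_\pm$ be the first point of $K$ on that side, starting
from $(0,h)$. Then $J\cup[(0,h),z_\pm]$ is a crosscut. The vertical half-line
above $(0,h)$ lies on one side of it, which is therefore the unbounded one.
The triangle, and with it $D^\pm$, lies on the other side. This proves the
claim.

By \eqref{axis}, the hypothesis of Lemma \ref{wall} holds with $e=e_\pm$.
Therefore
\begin{equation}\label{two}
\partial_{e_\pm}u>0\quad\text{and}\quad u\le u\circ\sigma_\pm
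\qquad\text{in }D^\pm\cup\big(\{0\}\times[0,h)\big).
\end{equation}
The ball $B_{h/2}(0)$ lies below both lines. Given a point of
$\Omega_{h/2}(0)\setminus J$, join it to $J$ by a path in $\Omega_{h/2}(0)$.
Just before it first meets $J$, the path is in one of the two triangles. Hence
\begin{equation}\label{cover}
\Omega_{h/2}(0)\subset D^+\cup D^-\cup\big(\{0\}\times[0,h)\big).
\end{equation}
It only remains to prove that $h=R$ when $\eps$ is small, uniformly in $q$.

\step{Step 3: there is no contact below height $R$.}
Otherwise there are $\eps_n\to0$ and $(R,\eps_n)$-admissible points $q_n$
whose heights satisfy $h_n<R$. Let $s_n\in[0,h_n]$ be given by Step 1. We may
assume that $h_n\to h_\infty\in[0,R]$ and $s_n/h_n\to s\in[0,1]$. The
functions
\[
v_n(z)=h_n^{-1}\,u(q_n+h_nz)
\]
are uniformly Lipschitz in $\R^2$, vanish at the origin, and solve
$\Delta v_n+h_nf(h_nv_n)=0$ in $\cC$. By interior estimates, a subsequence
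converges locally uniformly in $\R^2$ and in $C^2_{\rm loc}(\cC)$ to a
function $v\ge0$, with $v(0,0)=0$ and
$\Delta v+h_\infty f(h_\infty v)=0$ in $\cC$.

After rescaling, both reflections $\sigma_\pm$ tend to $(x,y)\mapsto(x,2-y)$.
Put
\[
w(x,y)=v(x,2-y)-v(x,y).
\]
In the triangle $\mathcal T=\{|x|<y<1\}$ we have $w\ge0$ by \eqref{two}. Also
$|\Delta w|\le R^2\Lambda w$ there, since $\mathcal T$ and its reflection lie
in $\cC$. Now we pass to the limit in the contact condition. If $s<1$, it
gives $w(0,s)=0$. If $s=1$, it gives $v_y(0,1)=0$, so $w$ and $\nabla w$
vanish at $(0,1)$. When $s>0$, (a) or (b) yields $w\equiv0$ in $\mathcal T$.
Thus in every case
\[
v(0,2)=w(0,0)=0 .
\]
So $(0,2)$ is an interior minimum of $v$, and $\nabla v(0,2)=0$.

On the other hand, let $0<r\le\min\{1/2,c_0/R\}$. By \eqref{nondeg}, the
supremum of $u$ in $\Omega_{rh_n}(q_n)$ is at least $c_0rh_n$. By \eqref{two}
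and \eqref{cover}, at each point of this set $u$ is at most its value at one
of the two reflected points. Rescaling and passing to the limit, we find
\[
\max_{\overline{B_r((0,2))}}v\ge c_0r\qquad\text{for all small }r .
\]
This contradicts $v(0,2)=0$ and $\nabla v(0,2)=0$.
\end{proof}

\section{The behavior of $u$ along a sequence of cones}\label{s:limit}

In this section and the next one we make the following assumption:
\begin{itemize}
\item[(H)] there are points $q_n\in\Gamma$ with $q_n+\cC\subset\Omega$ such
that, for each $R>0$ and $\eps\in(0,\pi/4)$, the point $q_n$ is
$(R,\eps)$-admissible for all large $n$.
\end{itemize}

\begin{proposition}\label{plateau}
Assume {\rm (H)}. Then there is $L>0$ such that
\begin{equation}\label{L}
f(L)=0,\qquad F(L)=\max_{[0,L]}F=\tfrac12 .
\end{equation}
Moreover, for every $a<L$ and $\rho>0$, one of the cones $q_n+\cC$ contains a
closed ball of radius $\rho$ on which $u>a$.
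\end{proposition}

\begin{proof}
Along a subsequence, $u(q_n+\cdot)$ converges locally uniformly in $\R^2$ and
in $C^2_{\rm loc}(\cC)$ to a bounded function $v\ge0$, with $v(0,0)=0$ and
$\Delta v+f(v)=0$ in $\cC$. Proposition \ref{tilt}, with $R$ arbitrarily large
and $\eps$ arbitrarily small, gives $v_y\ge0$ in $\cC$. Together with
\eqref{energy}, it also gives
\[
\lim_{n\to\infty}\int_{\Omega_R(q_n)}|\nabla P|^2=0\qquad\text{for every }R .
\]
Hence $|\nabla v|^2+2F(v)$ is constant in $\cC$. To find the constant, follow
the circle $\partial B_r(q_n)$, $1<r<2$, from $q_n+(0,r)$ until it first meets
$\Gamma$, where $P=1$. This arc lies in $\Omega_2(q_n)$, so
\[
\int_1^2\big|P(q_n+(0,r))-1\big|\,dr\le\int_{\Omega_2(q_n)}|\nabla P|\to0 .
\]
We conclude that
\begin{equation}\label{P1}
|\nabla v|^2+2F(v)=1\qquad\text{in }\cC .
\end{equation}

If $v_y\equiv0$, then $v$ vanishes on the axis of $\cC$. So does $\nabla v$,
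since $v\ge0$, and this contradicts \eqref{P1}. As $|\Delta v_y|\le\Lambda v_y$
weakly, (a) gives $v_y>0$ in $\cC$. By \eqref{P1} and the identity \eqref{CR}
for $v$, the direction of $\nabla v$ is constant. Thus $v_x=\kappa v_y$ for
some $\kappa\in\R$, and $v(x,y)=v(0,y+\kappa x)$ whenever $(x,y)\in\cC$ and
$y+\kappa x>0$.

The function $v(0,y)$ increases from $0$ to a finite limit $L>0$. Therefore
$v(\cdot+(0,k))\to L$ locally uniformly in $\R^2$ as $k\to+\infty$, which
proves the assertion about balls. By interior estimates the convergence holds
in $C^2_{\rm loc}$, so $f(L)=0$, and \eqref{P1} gives $F(L)=1/2$. Finally, $v$
takes every value in $(0,L)$, so \eqref{P1} shows that $F\le1/2$ on $[0,L]$.
\end{proof}

\section{Sliding an explicit subsolution}\label{s:slide}

We now use the balls just found to bound $u$ from below in a tangent
half-plane.

\begin{proposition}\label{slide}
Assume {\rm (H)}. Let $p\in\Gamma$, let $e$ be a unit vector with
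$e\cdot(0,1)>0$, and put $d(z)=(z-p)\cdot e$. If the half-plane $H=\{d>0\}$ is
contained in $\Omega$, then $\partial H\subset K$.
\end{proposition}

\begin{proof}
Let $L$ be as in Proposition \ref{plateau}, and fix $0<\delta<1/(4L)$.

\step{Step 1: the profile.}
Let $a$ be a maximum point of $F(s)-2\delta s$ on $[0,L]$. By \eqref{L} the
maximum is at least $\frac12-2\delta L>0$, and the derivative at $L$ is
negative. Hence
\[
0<a<L,\qquad f(a)=2\delta,\qquad \tfrac12-2\delta L\le F(a)\le\tfrac12 .
\]
Also $F(a)-F(s)\ge2\delta(a-s)$ for $s\in[0,a]$. Define an increasing function
$\psi$ by
\[
\tfrac12(\psi')^2=F(a)-F(\psi)-\delta(a-\psi),\qquad\psi(0)=0 .
\]
The right-hand side is at least $\delta(a-\psi)$, so $\psi$ reaches $a$ at a
finite time $T$, with $\psi'(T)=0$. Extend $\psi$ by the constant $a$ for
$t>T$. Then $\psi$ is $C^1$, and
\begin{equation}\label{psi}
\psi''+f(\psi)=\delta\ \text{ in }(0,T),\qquad
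\psi'(0)\to1\ \text{ as }\delta\to0 .
\end{equation}

\step{Step 2: sliding.}
Fix $\rho>T+\delta^{-1}\max\psi'$. For a closed ball
$\overline{B_\rho(c)}\subset\Omega$, consider on it the function
\[
\Psi_c(z)=\psi(\rho-|z-c|).
\]
We claim that if $u\ge\Psi_c$, then $u>\Psi_c$. Suppose that they agree at a
point $z_0$. This point is not on $\partial B_\rho(c)$, where $\Psi_c=0<u$. If
$\rho-T<|z_0-c|<\rho$, then at $z_0$
\[
0=\Delta u+f(u)\ge\Delta\Psi_c+f(\Psi_c)=\delta-\frac{\psi'}{|z_0-c|}>0 ,
\]
which is impossible. If $|z_0-c|\le\rho-T$, then $u(z_0)=a$ and
$\nabla u(z_0)=\nabla\Psi_c(z_0)=0$, while $u\ge a$ in $B_{\rho-T}(c)$. This
forces $D^2u(z_0)\ge0$, in contradiction with $\Delta u(z_0)=-f(a)<0$.

By the claim, the inequality $u>\Psi_c$ persists when the closed ball moves
continuously inside $\Omega$. By Proposition \ref{plateau}, it holds for some
ball contained in a cone $q_n+\cC$. Move that ball upwards inside the cone
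until it lies in $H$, and then move it inside $H$. We obtain $u>\Psi_c$ for
every closed ball of radius $\rho$ in $H$. Letting the balls become tangent to
$\partial H$, we get
\begin{equation}\label{lower}
u(z)\ge\psi(d(z))\qquad\text{for }0<d(z)<T .
\end{equation}

\step{Step 3: conclusion.}
Let $\varphi$ solve $\varphi''+f(\varphi)=0$, $\varphi(0)=0$, $\varphi'(0)=1$,
on an interval $[0,\tau]$ where $\varphi'>0$. By \eqref{psi} and continuous
dependence for ordinary differential equations, $T>\tau$ for small $\delta$,
and $\psi\to\varphi$ on $[0,\tau]$ as $\delta\to0$. Hence \eqref{lower} gives
$w:=u-\varphi(d)\ge0$ in the strip $\{0<d<\tau\}$, where also
$|\Delta w|\le\Lambda w$. Since $H\subset\Omega$, we have $\nu(p)=e$, so $w$
and $\nabla w$ vanish at $p$. By (b), $w\equiv0$ in the strip. Thus $u=0$ on
$\partial H$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

We distinguish three cases, according to the shape of $K$ at infinity.

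\step{Case 1: $K$ is not contained in any half-plane.}
Then the convex hull of $K$ is $\R^2$. Fix $q\in\Gamma$ and $R>0$, and choose
an open convex polygon $Q\supset B_R(q)$ with vertices in $K$. The components
of $\Omega\cap\partial Q$ are segments, and their closures are crosscuts. All
their endpoints lie on one compact arc of $\Gamma$. Hence there is a ball
containing $\overline Q$ and all the bounded regions cut off by these
crosscuts.

Join a point $z\in\Omega_R(q)$ to a point of $\Omega$ outside that ball by a
polygonal path in $\Omega$ transversal to $\partial Q$. The path crosses
$\partial Q$ an odd number of times, so it crosses one of the crosscuts, $I$,
an odd number of times. Therefore $z$ lies in the bounded component of
$\Omega\setminus I$. Let $\ell$ be the line containing $I$. The set
$\Omega_R(q)$ is connected and disjoint from $\ell$, so it lies in a bounded
component of $\Omega\setminus\ell$. By Lemma \ref{wall} with $J=\emptyset$, we
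have $\partial_eu>0$ in $\Omega_R(q)$ for a unit vector $e$ normal to $\ell$.
Since $R$ is arbitrary, Proposition \ref{liouville} gives the conclusion.

\medskip
Assume from now on that $K$ lies in a half-plane. Let $A$ be the set of limit
directions of $K$, that is, of limits of $z_k/|z_k|$ with $z_k\in K$ and
$|z_k|\to+\infty$. It is closed, nonempty and contained in a closed
half-circle. After a rotation,
\[
A\subset\{y\le0\},\qquad(1,0)\in A .
\]
In particular, for every $\eta>0$ there is $C_\eta$ such that
\begin{equation}\label{sub}
y\le\eta|z|+C_\eta\qquad\text{on }K .
\end{equation}
Take any $p=(x_p,y_p)\in K$. By \eqref{sub}, the function $y-|x-x_p|$ tends to
$-\infty$ at infinity in $K$, so it attains its maximum over $K$ at some point
$q=(x_q,y_q)$. This function is strictly larger on $q+\cC$ than at $q$.
Comparing also its values at $q$ and $p$, we obtain
\begin{equation}\label{vertex}
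q+\cC\subset\Omega,\qquad q\in\Gamma,\qquad |x_q-x_p|\le y_q-y_p .
\end{equation}

\step{Case 2: $(-1,0)\in A$.}
Fix one such point $q$. Since both $(1,0)$ and $(-1,0)$ are limit directions,
$q$ is $(R,\eps)$-admissible for all $R$ and $\eps$. Propositions \ref{tilt}
and \ref{liouville} give the conclusion.

\step{Case 3: $(-1,0)\notin A$.}
We show that this case does not occur. Choose $p_n\in K$ with
$|p_n|\to+\infty$ and $p_n/|p_n|\to(1,0)$, and let $q_n$ be the corresponding
points in \eqref{vertex}. By \eqref{vertex} and \eqref{sub},
\[
|q_n-p_n|\le\sqrt2\,(y_{q_n}-y_{p_n})
\le\sqrt2\,\big(\eta|p_n|+\eta|q_n-p_n|+C_\eta\big)+o(|p_n|)
\]
for every $\eta>0$. Thus $|q_n-p_n|=o(|p_n|)$, so $|q_n|\to+\infty$ and
$q_n/|q_n|\to(1,0)$. Given $R$ and $\eps$, it follows that any fixed point of
$K$ belongs to $q_n+S^-(R,\eps)$ for large $n$. Moreover, $K$ meets
$q_n+S^+(R,\eps)$ for every $n$, because $(1,0)\in A$. Hence (H) holds.

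Since $A$ is closed and does not contain $(-1,0)$, for small $\beta>0$ the
vector $e=(-\sin\beta,\cos\beta)$ satisfies $e\cdot\xi<0$ for all $\xi\in A$.
Then $z\cdot e$ tends to $-\infty$ at infinity in $K$, and so it attains its
maximum over $K$ at a point $p$. The half-plane $H=\{(z-p)\cdot e>0\}$ lies in
$\Omega$, and $p\in\Gamma$. By Proposition \ref{slide}, $K$ contains the line
$\partial H$. But $z\cdot e$ is constant on this line, a contradiction. The
proof of Theorem \ref{main} is complete. \qed

\end{document}
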